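\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{obs}[lemma]{Observation}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\nxt}{\mathsf{next}}
\newcommand{\prv}{\mathsf{prev}}
\newcommand{\fst}{\mathsf{first}}
\newcommand{\inv}[1]{\textbf{Invariant~#1}}

\title{Minimum Path Cover in Parameterized Linear Time, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{width} $k$ of a directed acyclic graph (DAG) $G=(V,E)$ is the least number of paths needed to cover its vertices. C\'aceres, Cairo, Mumey, Rizzi and Tomescu proved that a cover by $k$ paths, a \emph{minimum path cover} (MPC), can be found in time $O(k^2|V|+|E|)$.

We give a short, self-contained proof of their theorem that uses no flows. Our algorithm inserts the vertices one by one into a chain partition, and gives each vertex a level between $1$ and $k+1$. Levels never decrease, and whenever the algorithm reworks an old vertex it spends $O(k)$ time on it and raises its level. The time bound follows by counting the raises.
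\end{abstract}

\section{Introduction}

A \emph{minimum path cover} (MPC) of a DAG $G=(V,E)$ is a smallest collection of paths, not necessarily disjoint, whose union contains $V$. The number $k$ of paths is the \emph{width} of $G$. By Dilworth's theorem~\cite{dilworth}, it is also the largest number of mutually unreachable vertices. Path covers are used in program testing~\cite{ntafos}, reachability indexing~\cite{jagadish} and sequence alignment to genome graphs~\cite{makinen}. The width is often small in practice, which makes it a natural parameter for the running time.

One family of algorithms descends from Fulkerson's reduction to bipartite matching~\cite{fulkerson}, which works with the transitive closure of $G$. It includes the $O(k|V|^2)$-time algorithm of Felsner, Raghavan and Spinrad~\cite{frs} for transitive DAGs. A second family avoids the closure through a reduction to minimum flow~\cite{ntafos}. It includes the $O(k(|V|+|E|)\log|V|)$-time algorithm of M\"akinen et~al.~\cite{makinen}, and algorithms based on almost-linear-time maximum flow~\cite{chen,mcc}. None of these bounds is linear for constant $k$.

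C\'aceres, Cairo, Mumey, Rizzi and Tomescu reached linear time for constant $k$, first with the bound $O(k^3|V|+|E|)$~\cite{soda} and then with $O(k^2|V|+|E|)$~\cite{source}. Their algorithm was implemented in~\cite{practical}, and recent work lists it as the state of the art in parameterized linear time~\cite{greedy}. We know of no other proof of the latter bound.

\subsection{Techniques and Results}

We give a simpler proof of the main theorem of~\cite{source}.

\begin{theorem}[C\'aceres et~al.~\cite{source}]\label{thm:main}
There is a deterministic algorithm that finds an MPC of any DAG $G=(V,E)$ in time $O(k^2|V|+|E|)$, where $k$ is the width of $G$. The algorithm is not given $k$.
\end{theorem}

The proof in~\cite{source} maintains a minimum flow for a growing prefix of a topological order. The vertices of the flow network are arranged in layers. These are searched with one queue per layer, and two layers are merged whenever the demands of two cuts become equal. After each search, a part of the flow must be decomposed again, so that each vertex knows a path containing it. The analysis allows a vertex to lie in this part $O(k^2)$ times, at cost $O(k)$ each, which gives the term $k^3|V|$. A second stage saves a factor of $k$ by decomposing only one layer and repairing a system of \emph{back links} in the others.

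Our proof makes two changes. First, we store a partition into chains, as linked lists, instead of a flow. Second, we use a different rule for the layers. We keep \emph{exactly one chain end in every layer but the last}. When a new vertex takes over from the end in layer $j$, we \emph{shift} each of the layers $1,\dots,j$ by one position, and the new vertex alone forms layer~$1$. The shifted layers contain every old vertex whose chain may have been renamed. Since there are at most $k+1$ layers, a vertex is shifted at most $k$ times, so we can afford to recompute these names from scratch. The same count pays for the searches, each of which is an ordinary graph search within a single layer. Flows, cut demands, the merge test, the multi-queue traversal and the back links are no longer needed.

Several ingredients come from earlier work. From~\cite{soda,source} we take the overall plan: insert the vertices in topological order, use the current cover to discard all but $k$ incoming edges, and confine the search by levels that are monotone along its arcs. The rule for discarding edges goes back to Jagadish~\cite{jagadish}. The authors of~\cite{source} also note that chains suffice for this rule, and our level is an explicit counterpart of the cut demand that they use as a potential. Our relinking step is an augmentation in Fulkerson's bipartite graph~\cite{fulkerson}. Ikiz and Garg~\cite{ikiz} also maintain an optimal chain partition under insertions. Related hierarchies of antichains appear in~\cite{frs} and in Felsner's on-line algorithm for up-growing orders~\cite{felsner}. Raising the rank of the vertices that an augmenting search visits is an idea used by Bosek et~al.~\cite{bosek} for on-line matching. Our contribution is the layer rule above and the short analysis that it permits. The proof relies on none of the cited results, apart from linear-time topological sorting.

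\section{Preliminaries}

\subsection{Basics}

The DAG $G=(V,E)$ is given by adjacency lists, and $N^-(v)$ is the set of in-neighbors of $v$. We compute a topological order in time $O(|V|+|E|)$~\cite{kahn} and identify each vertex with its position in it. We write $x\prec y$ if $x\neq y$ and $G$ has a path from $x$ to $y$, and $x\preceq y$ if $x\prec y$ or $x=y$. A \emph{chain} is a nonempty set of vertices totally ordered by $\prec$, and an \emph{antichain} is a set of vertices no two of which are related by $\prec$. A path contains at most one vertex of an antichain, so antichains have size at most $k$.

We store a partition into chains as doubly linked lists. The pointers $\prv(u)$ and $\nxt(u)$ give the predecessor and the successor of $u$ in its chain, when they exist. The last vertex of a chain is its \emph{end}, and we keep a list of all ends. Each vertex $u$ also stores the first vertex $\fst(u)$ of its chain, which serves as the name of the chain.

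\subsection{Transitive sparsification}

Suppose that the vertices before $v$ are partitioned into $w$ chains. From each chain that meets $N^-(v)$, select the last vertex that belongs to $N^-(v)$. Let $N(v)$ be the list of selected vertices. We call the edges from $N(v)$ to $v$ \emph{kept}.

\begin{lemma}\label{lem:sparse}
The list $N(v)$ has at most $w$ vertices and can be computed in time $O(1+|N^-(v)|)$. If $x\prec v$, then $x\preceq y$ for some $y\in N(v)$.
\end{lemma}
\begin{proof}
Scan $N^-(v)$, recording the latest in-neighbor from each chain in a global array indexed by chain names. A second scan collects and clears the entries used. If $x\prec v$, then $x\preceq z$ for some $z\in N^-(v)$, and $z\preceq y$ for the vertex $y$ selected from the chain of $z$.
\end{proof}

Our algorithm computes the lists in topological order and never changes them, although the partition changes. Lemma~\ref{lem:sparse} and induction on $v$ show that
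\begin{equation}\label{eq:kept}
\text{if } x\prec v, \text{ then there is a path of kept edges from } x \text{ to } v.
\end{equation}

\subsection{From chains to paths}

Let $E'$ be the set of kept edges once all lists have been computed.

\begin{lemma}\label{lem:paths}
Given a chain, a path of $G$ containing it can be found in time $O(|V|+|E'|)$.
\end{lemma}
\begin{proof}
Let the chain be $c_1\prec\dots\prec c_r$. For each $i<r$, search backwards from $c_{i+1}$ along kept edges, reading only the lists $N(y)$ with $c_i<y\le c_{i+1}$ in topological order. By~\eqref{eq:kept}, the search finds a path from $c_i$ to $c_{i+1}$. Concatenate these paths. No list is read twice.
\end{proof}

\section{An MPC algorithm that shifts layers}

\subsection{Overview}

Let $X$ be the set of vertices inserted so far, a prefix of the topological order. We maintain a partition of $X$ into $w$ chains, starting with $X=\emptyset$ and $w=0$.

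The next vertex $v$ can be linked after any $u\prec v$. If $u$ is an end, we are done. Otherwise the old successor $\nxt(u)$ needs a new predecessor, and the process repeats. To search for such a sequence we use a directed graph $D$ on $X$, with the following arcs leaving each vertex $u$:
\begin{itemize}
\item a \emph{down arc} to every vertex of $N(u)$;
\item an \emph{exchange arc} to every vertex of $N(\nxt(u))$, if $u$ is not an end.
\end{itemize}
A down arc leads to an earlier candidate for the same link. An exchange arc accepts $u$ and starts the search for a new predecessor of $\nxt(u)$. Loops and parallel arcs are allowed. We do not store $D$, as its arcs can be read from the lists and pointers.

\subsection{Layers and invariants}

Each $u\in X$ has a \emph{level} $\ell(u)\in\{1,\dots,w+1\}$, and \emph{layer} $L_j$ is the set of vertices of level $j$. The following hold between insertions, and are trivial for $X=\emptyset$.

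\begin{description}
\item[Invariant A:] Every arc $(u,x)$ of $D$ has $\ell(u)\le\ell(x)$.
\item[Invariant B:] The $w$ ends have levels $1,\dots,w$, one end per level.
\item[Invariant C:] If $y$ is the first vertex of a chain, then $N(y)\subseteq L_{w+1}$.
\end{description}

Applying \inv{A} to down arcs and using~\eqref{eq:kept} gives the following.

\begin{obs}\label{obs:mono}
If $x,y\in X$ and $x\prec y$, then $\ell(x)\ge\ell(y)$.
\end{obs}

The invariants already force the number of chains to be small.

\begin{lemma}\label{lem:antichain}
If the invariants hold, then $X$ contains an antichain of size $w$. Hence $w\le k$.
\end{lemma}
\begin{proof}
From each chain choose its first vertex of level at most $w$, which exists by \inv{B}. Let $a$ be a chosen vertex. Then $N(a)\subseteq L_{w+1}$. If $a$ has no predecessor, this is \inv{C}. Otherwise it follows from \inv{A}, because $\prv(a)$ lies in $L_{w+1}$ and has an exchange arc to every vertex of $N(a)$. By Lemma~\ref{lem:sparse} and Observation~\ref{obs:mono}, every $x\prec a$ lies in $L_{w+1}$, and so is not chosen.
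\end{proof}

\subsection{Inserting a vertex}

To insert the next vertex $v$, compute $N(v)$ by Lemma~\ref{lem:sparse} and perform three steps.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\begin{description}
\item[Search.] For $j=1,\dots,w$, let $R_j$ be the set of vertices reachable from $N(v)\cap L_j$ in the subgraph of $D$ induced by the current layer $L_j$. If $R_j$ contains an end, stop the loop. Otherwise move $R_j$ to layer $j+1$. If no round finds an end, set $j\gets w+1$.
\item[Relink.] If $j\le w$, relink the chains along a path in $R_j$ from $N(v)$ to the end, as described in Section~\ref{sec:relink}. Otherwise make $\{v\}$ a new chain.
\item[Shift.] Add $1$ to the level of every vertex of $X$ of level at most $j$, and set $\ell(v)\gets 1$. Recompute $\fst$ for these vertices and for $v$.
\end{description}
\end{minipage}}
\end{center}

Throughout this subsection, $X$ and $w$ have their values from before the insertion.

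\subsubsection{Searching}

\begin{lemma}\label{lem:search}
At the start of round $j$, and also when the search finishes with value $j$, the invariants hold on $X$ and every vertex of $N(v)$ has level at least $j$.
\end{lemma}
\begin{proof}
This is clear for $j=1$. Suppose that it holds for some $j\le w$ and that $R_j$ is moved. An arc leaving $R_j$ cannot enter a layer below $j$, by \inv{A}, and cannot enter $L_j\setminus R_j$, by the definition of $R_j$. So \inv{A} survives the move. No end is moved and no vertex leaves $L_{w+1}$, so the other two invariants survive as well. Finally, all of $N(v)\cap L_j$ is moved to layer $j+1$.
\end{proof}

\subsubsection{Relinking}\label{sec:relink}

Suppose that $R_j$ contains an end $t$. The search provides a simple path in $D$, inside $L_j$, from a vertex of $N(v)$ to $t$. Let $u_1,\dots,u_{s-1}$ be the tails of its exchange arcs, in order, and let $u_s=t$. Put
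\[
y_1=v \qquad\text{and}\qquad y_{i+1}=\nxt(u_i)\quad\text{for } 1\le i<s.
\]
To \emph{relink}, set $\nxt(u_i)\gets y_i$ and $\prv(y_i)\gets u_i$ for $i=1,\dots,s$.

\begin{lemma}\label{lem:relink}
Relinking yields a partition of $X\cup\{v\}$ into $w$ chains. The set of first vertices is unchanged, and $v$ replaces $t$ in the set of ends.
\end{lemma}
\begin{proof}
Deleting the exchange arcs cuts the path into $s$ pieces. The $i$-th piece starts in $N(y_i)$ and follows down arcs to $u_i$, so $u_i\prec y_i$. The $u_i$ are distinct because the path is simple, and hence so are the $y_i$. We replace the links $(u_i,y_{i+1})$, $i<s$, by the links $(u_i,y_i)$, $i\le s$. In doing so $t$ gains a successor and $v$ gains a predecessor, while every other number of successors or predecessors stays the same. All links respect $\prec$, so they form the stated partition.
\end{proof}

\subsubsection{Shifting}

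Let $\ell$ denote the levels just after the search. The shift gives each $u\in X$ the level $g(\ell(u))$, where
\[
g(i)=\begin{cases} i+1 & \text{if } i\le j,\\ i & \text{if } i>j.\end{cases}
\]
The function $g$ is nondecreasing.

\begin{lemma}\label{lem:shift}
After the shift, the invariants hold on $X\cup\{v\}$.
\end{lemma}
\begin{proof}
Let $w'$ be the new number of chains, so $w'=w$ if $j\le w$, and $w'=w+1$ if $j=w+1$. In both cases $g(w+1)=w'+1$, so all levels are in the required range.

\inv{A}. Old arcs satisfy it because $g$ is nondecreasing. No arc enters $v$, and arcs leaving $v$ satisfy it because $v$ has level $1$. Any other new arc goes from some $u_i$ to a vertex $x\in N(y_i)$. Here $\ell(u_i)=j$, so it suffices to show that $\ell(x)\ge j$. For $i=1$ this is Lemma~\ref{lem:search}. For $i>1$ it holds because $(u_{i-1},x)$ was an arc before relinking and $\ell(u_{i-1})=j$.

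\inv{B}. The old ends that remain ends have the levels $\{1,\dots,w\}\setminus\{j\}$, one each. The function $g$ maps this set bijectively to $\{2,\dots,w'\}$. The new end $v$ has level $1$.

\inv{C}. Vertices of level $w+1$ receive level $w'+1$, so the invariant persists for the old first vertices. The only possible new first vertex is $v$, when $j=w+1$. In that case every vertex of $N(v)$ has level $w+1$ before the shift, by Lemma~\ref{lem:search}.
\end{proof}

It remains to carry out the shift and to check that no other chain names need repair. Let $Z=\{u\in X:\ell(u)\le j\}\cup\{v\}$.

\begin{lemma}\label{lem:names}
The shift takes time $O(w+|Z|)$, and afterwards $\fst$ is correct for all vertices.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:mono}, and since $v$ is an end, $Z$ meets each new chain in a possibly empty suffix. Only the vertices $y_i$ had their $\prv$ pointers changed. They lie in $Z$, since $y_i=v$ or $u_{i-1}\prec y_i$. So for $u\notin Z$ the part of its chain up to $u$ is unchanged, and $\fst(u)$ is still correct.

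Find each suffix by walking backwards from the end of its chain. Then traverse it forwards. At each vertex $u$, update the level and set $\fst(u)\gets\fst(\prv(u))$, or $\fst(u)\gets u$ if $u$ has no predecessor.
\end{proof}

As an example, take the vertices $a,b,c,d$ in this order, with edges $(a,c)$, $(b,c)$ and $(b,d)$. After three insertions the chains are $\{a\}$ and $\{b,c\}$, with $L_1=\{c\}$ and $L_2=\{a,b\}$. When $d$ is inserted, $R_1$ is empty, and the second round follows the exchange arc from $b$ to the end $a$. Relinking gives the chains $\{a,c\}$ and $\{b,d\}$. The shift gives $L_1=\{d\}$, $L_2=\{c\}$ and $L_3=\{a,b\}$.

\subsection{Running time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Insert all vertices in topological order. By Lemmas~\ref{lem:shift} and~\ref{lem:antichain}, $w\le k$ throughout. Thus every list $N(y)$ has at most $k$ vertices, every vertex has at most $2k$ outgoing arcs in $D$, and all levels lie in $\{1,\dots,k+1\}$. Call an increase of a vertex's level a \emph{raise}. Levels never decrease, so there are at most $k|V|$ raises in total.

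Consider the insertion of $v$. Computing $N(v)$ takes time $O(1+|N^-(v)|)$. There are at most $k$ rounds. Round $j$ takes time $O(k)$ to read $N(v)$, plus $O(k)$ per vertex of $R_j$, and this also covers relinking. Every vertex of $R_j$ is then raised, by the move if $R_j$ contains no end and by the shift otherwise. By Lemma~\ref{lem:names}, the shift takes time $O(k)$ plus $O(1)$ per vertex that it raises. Hence the insertion takes time $O(k^2+|N^-(v)|)$ plus $O(k)$ per raise, and all insertions together take time $O(k^2|V|+|E|)$.

At the end, $V$ is partitioned into at most $k$ chains and $|E'|\le k|V|$. Lemma~\ref{lem:paths} extends all these chains to paths of $G$ in total time $O(k^2|V|)$. The result is a path cover with at most $k$ paths, and therefore an MPC.
\end{proof}

\begin{remark}
The same algorithm also runs in time $O(k(|V|+|E|))$. A list $N(y)$ is read at most $k$ times by the search that inserts $y$, and at most $k$ times because $y\in R_j$. It is also read at most $k$ times because $\prv(y)\in R_j$: the level of the current predecessor of $y$ rises after each such reading, and relinking replaces this predecessor only by a vertex of the same level. The remaining work is $O(k+|N^-(v)|)$ per insertion, $O(1)$ per raise, and $k$ applications of Lemma~\ref{lem:paths}. The total is $O(|E|+k(|V|+|E'|))$, where $|E'|\le\min\{|E|,k|V|\}$.
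\end{remark}

\end{document}
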